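# Large deviations for Achlioptas processes: the product rule and bounded-size rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** An Achlioptas process builds a random graph by selecting one of two random edges at each step. We prove a sample path large deviation principle for the microscopic and macroscopic component sizes under the product rule of explosive percolation, and under every bounded-size rule. It holds on any time interval, including times past the phase transition, where no law of large numbers is known for the product rule. When a single giant component contains all the large components' mass, the rate function is an explicit relative entropy. As applications, we show that the differential equations of Riordan and Warnke have a unique solution if and only if the process converges exponentially fast, and that an explosive transition has a finite, positive exponential cost.

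## 1. Introduction

Achlioptas processes, proposed by Achlioptas in 2000, have become the standard models of random graphs built with a limited amount of choice. One starts with $n$ isolated vertices. At each step two random edges are offered, and a rule decides which one is added. Bohman and Frieze [4] showed that a simple rule delays the giant component. Spencer and Wormald [16] developed the theory of *bounded-size rules*, which treat all components above a fixed size alike.

The best known rule outside this class is the *product rule*, which minimizes the product of the sizes of the components to be joined. Simulations led Achlioptas, D'Souza and Spencer [1] to conjecture that its giant component appears in a jump, a phenomenon called explosive percolation. Riordan and Warnke [11] proved that with high probability there is no jump.

The typical evolution is studied through differential equations for the fractions of vertices in components of each size. For bounded-size rules the equations have a unique solution and the process converges to it. For the product rule, Riordan and Warnke [13] proved convergence provided that the solution is unique. To our knowledge, uniqueness and convergence past the transition are both open.

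Large deviation theory asks how unlikely the other evolutions are, for instance a late, an oversized or a suddenly appearing giant. For the Erdős–Rényi graph the answers are known [3, 9, 10], by methods that rely on the independence of the edges. We know of no large deviation principle for the largest component of any other Achlioptas process.

In this paper we prove one for the product rule and for all bounded-size rules. The difficulty is that several giants, as well as a positive mass of components of intermediate size, can survive at finite exponential cost. The product rule compares these components with each other. Its transition probabilities therefore depend on information that disappears in the scaling limit, and they jump across a dense family of hyperplanes and across quadratic cones. We handle this by showing that a much larger process can reproduce the behavior of a given one at the same cost per vertex.

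Section 2 contains the preliminaries and Section 3 the main results. Earlier work is discussed in Section 4 and applications in Section 5. Sections 6 and 7 prove the upper and lower bounds, and Section 8 proves a geometric result used in the lower bound. The formula for the rate function is proved in the Appendix.

## 2. Preliminaries

### 2.1. Notation and definitions

Fix $T>0$. Let $\mathbb M$ be the set of nondecreasing right-continuous functions $[0,T]\to[0,1]$, with the metric $\int_0^T|f-g|\,dt+|f(T)-g(T)|$. It is compact by Helly's theorem. Let $E$ be the compact subset of $\mathbb M^{\mathbb N}\times\mathbb M^{\mathbb N}$ consisting of the points $x=((u_k),(s_j))$ with $u_k$ nonincreasing in $k$ and $s_j$ nondecreasing in $j$. With $u_0=1$ and $s_0=0$, put
$$\rho_k=u_{k-1}-u_k,\qquad \rho_\infty=\lim_k u_k,\qquad \alpha_j=s_j-s_{j-1}.$$
Thus $\rho(t)$ is a probability measure on $\bar{\mathbb N}=\mathbb N\cup\{\infty\}$. Sums over sizes exclude $\infty$ unless stated otherwise.

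We write $R(\cdot\|\cdot)$ for relative entropy and $\langle\nu,f\rangle$ for integration. For vectors, $|\cdot|$ is the $\ell^1$ norm and inequalities are coordinatewise.

### 2.2. Large deviations

For random elements $X^n$ of $E$, let
$$I^-(x)=\sup_{O}\liminf_{n}-\tfrac1n\log P(X^n\in O),$$
where $O$ runs over the open neighborhoods of $x$. Define $I^+$ in the same way with $\limsup$. If $I^+=I^-$, then $X^n$ satisfies the large deviation principle (LDP) with speed $n$ and this rate function, by [5, Theorem 4.1.11] and compactness.

If $c=I^-(x)<\infty$, there are events $A_n$, for $n$ in an infinite set, such that
$$P(A_n)\ge e^{-n(c+o(1))}\quad\text{and}\quad X^n\to x\text{ uniformly on }A_n .$$
We call $(A_n)$ an *optimal sequence* for $x$. We may delete from $A_n$ any event of probability at most $e^{-(c+1)n}$. We may also assume that any given sequence of random elements of a compact metric space converges uniformly on $A_n$. To do so, cover the space by finitely many balls of slowly decreasing radius, keep the most likely ball, and pass to a subsequence.

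For adapted events $B_m$ with conditional probabilities $b_m$, and $\beta\in\mathbb R$, successive conditioning gives
$$\mathbb E\exp\Big(\beta\sum_m 1_{B_m}-(e^\beta-1)\sum_m b_m\Big)\le1. \tag{2.1}$$

### 2.3. Achlioptas processes

We follow the formulation of [11]. At each step, vertices $v_1,\dots,v_4$ are drawn independently and uniformly. If their components have sizes $c_1,\dots,c_4$, the edge $v_1v_2$ is selected with probability $\chi(c_1,\dots,c_4)$, and otherwise $v_3v_4$ is selected. An edge inside a component changes no sizes.

After $m$ steps, let $V_k(m)$ be the number of vertices in components of size $k$, and let $L_j(m)$ be the size of the $j$th largest component. Define $X^n\in E$ by
$$u^n_k(t)=\frac1n\sum_{l>k}V_l(\lfloor nt\rfloor),\qquad s^n_j(t)=\frac1n\sum_{i\le j}L_i(\lfloor nt\rfloor).$$
One step increases $u_k^n$ by at most $2k/n$. These coordinates therefore converge uniformly whenever they converge in $\mathbb M$, and their limits are $2k$-Lipschitz.

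We use two elementary facts. First, at most $n/k$ steps join two distinct components larger than $k$. Indeed, each such step lowers the number of these components, and each increase of that number uses more than $k$ new vertices.

Second, as observed in [11], a merger is forced when both offered edges perform it. A prescribed merger thus has probability at least $n^{-4}$. If there are $M$ disjoint pairs of components of sizes $a$ and $b$, then the next $M$ steps all merge components of these sizes with probability at least
$$\prod_{j\le M}(j/n)^4\ge (M/en)^{4M}. \tag{2.2}$$

**Lemma 2.1.** *Let $0<a\le 1$. With probability at least $\exp(-Cna\log(e/a))$, the first $an-o(n)$ steps merge $an-o(n)$ vertices into components of a common size in $[n^{2/3},2n^{2/3})$, and do nothing else. Here $C$ is an absolute constant.*

*Proof.* Merge components of equal size in pairs. Round $l$ requires at most $an2^{-l}$ mergers. Multiply the bounds (2.2). ∎

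### 2.4. Assumptions

**Assumption 2.2.** The rule is one of the following.

* *The product rule:* $\chi$ equals $1$, $\frac12$ or $0$ according as $c_1c_2$ is less than, equal to or greater than $c_3c_4$.
* *A bounded-size rule:* for some $B_0$, the function $\chi$ depends only on the numbers $\min(c_j,B_0+1)$.

By symmetry, breaking ties in the product rule in favor of the first edge gives the same law. An edge inside a component of size $s$ has product $s^2$.

### 2.5. A heuristic derivation and form of the rate function

Suppose that all large components form a single giant. Extend $\chi$ to $\bar{\mathbb N}^4$ by giving the infinite entries a common value and letting it tend to infinity. In state $\rho$, the sizes at the ends of the selected edge have the law
$$p_\rho(a,b)=\rho_a\rho_b\sum_{a',b'\in\bar{\mathbb N}}\rho_{a'}\rho_{b'}\big[\chi(a,b,a',b')+1-\chi(a',b',a,b)\big].$$
Such an edge changes $V_k$ by $d_k(a,b)=k(1_{\{a+b=k\}}-1_{\{a=k\}}-1_{\{b=k\}})$. This gives the equations of [13]:
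$$\dot\rho_k(t)=\langle p_{\rho(t)},d_k\rangle,\qquad \rho_k(0)=1_{\{k=1\}}. \tag{2.3}$$

Sanov's theorem suggests that frequencies $\nu$ in place of $p_\rho$ cost $R(\nu\|p_\rho)$ per step. We therefore define
$$\mathcal A(\rho)=\inf\Big\{\int_0^TR(\nu_t\|p_{\rho(t)})\,dt:\ \rho_k(t)=1_{\{k=1\}}+\int_0^t\langle\nu_s,d_k\rangle\,ds\ \text{ for all }k,t\Big\},$$
where $(\nu_t)$ is a measurable family of probability measures on $\bar{\mathbb N}^2$. By Pinsker's inequality, $\mathcal A(\rho)=0$ if and only if $\rho$ solves (2.3).

## 3. Large deviations for Achlioptas processes

Assumption 2.2 is in force from now on.

**Theorem 3.1 (Large deviation principle).** *For every $T>0$, the sequence $X^n$ satisfies the LDP in $E$ with speed $n$ and good rate function $I=I^-=I^+$.*

*Proof.* If $c=I^-(x)<\infty$, Theorems 6.1 and 7.1 give $I^+(x)\le c$. Hence $I^+=I^-$, and Section 2.2 applies. ∎

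**Theorem 3.2 (The rate function).**

1. *If $\alpha_1=\rho_\infty$ and $\alpha_j=0$ for all $j\ge2$, then $I(x)=\mathcal A(\rho)$.*
2. *For a bounded-size rule, $I(x)\ge\mathcal A(\rho)$ for all $x$. Consequently $(u^n_k)_k$ satisfies the LDP with rate function $\mathcal A$.*
3. *For all $x$ and $k$,*
$$I(x)\ge\frac12\int_0^Tu_k^2\,(u_k-\alpha_1)^2\,dt-\frac1k. \tag{3.1}$$
*If $I(x)=0$, then $\rho$ solves (2.3) and $\alpha_1=\rho_\infty$ on $[0,T)$.*

We do not obtain a closed formula for $I$ on paths with several giants or with mass at intermediate sizes.

We outline the proof of Theorem 3.1. Fix one large $n$ from an optimal sequence and cut time into windows of bounded length. In a window the densities of small components are almost constant, but the giants may change their order many times. The upper bound estimates the probability by a product over the windows.

For the lower bound we let $N\to\infty$ and run each window about $N/n$ times in the process on $N$ vertices. Every comparison won by a selected edge must still be won after the giants are enlarged. This is possible because the regions $\{ay_i\le by_j\}$ and $\{y_i^2\le y_jy_l\}$ are convex cones. Their intersection may contain no lattice point with positive coordinates, and Section 8 deals with this obstruction.

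## 4. Related work

### 4.1. Achlioptas processes and random graphs

The typical behavior of bounded-size rules is known in great detail [14, 16]. For the product rule, convergence is known until the susceptibility diverges [12].

For the Erdős–Rényi graph, O'Connell [9] proved the LDP for the largest component. Puhalskii [10] treated the number of components jointly with the sizes of the giants. The closest result to Theorem 3.1 is that of Andreis, König and Patterson [3], extended to inhomogeneous graphs in [2]. They prove an LDP at a fixed time for all component sizes, and we use their distinction between microscopic, mesoscopic and macroscopic components.

### 4.2. Markov processes

Dupuis, Ramanan and Wu [7] prove sample path LDPs for finite-state mean-field systems. Pathwise estimates for systems that include coagulation are due to Sun [17], and bounds for models with gelation to Shi and Sun [15].

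Proving that a rate function exists for discontinuous dynamics by pasting together pieces of trajectories goes back to Dupuis and Ellis [6], in the setting of queueing networks. As in the lower bound of Hult, Lindhe, Nyquist and Wu [8] for state-dependent noise, we freeze the slow variables on windows that are long for the fast ones.

## 5. Applications

### 5.1. The largest component

By contraction, $L_1(\lfloor nT\rfloor)/n$ satisfies an LDP. Since $\alpha_1\le\rho_\infty$ whenever $I(x)<\infty$, Theorem 3.2 gives, for every bounded-size rule,
$$\lim_n-\tfrac1n\log P\big(L_1(\lfloor nT\rfloor)\ge an\big)=\inf\{\mathcal A(\rho):\rho_\infty(T)\ge a\}$$
at each continuity point $a$ of the right-hand side.

### 5.2. Convergence and uniqueness

The next result sharpens the local convergence theorem of [13] for our rules, and supplies a converse.

**Corollary 5.1.** *The equations (2.3) have a unique solution on $[0,T]$ if and only if there are functions $\rho_k$ such that*
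$$P\Big(\sup_{t\le T}|V_k(\lfloor nt\rfloor)/n-\rho_k(t)|>\eta\Big)$$
*decays exponentially in $n$ for every $k$ and $\eta>0$.*

*Proof.* If the solution is unique, Theorem 3.2(3) and compactness show that $I$ is bounded away from zero outside any neighborhood of it in the coordinates $(u_k)$. Conversely, by Theorem 3.2(1), every neighborhood of every solution has probability $e^{-o(n)}$. A solution exists because $I$ has a zero. ∎

### 5.3. The cost of explosive percolation

**Corollary 5.2.** *Let $0<a\le t\le1$, and let $\Xi_\eta$ be the event that $L_1(\lfloor(t-\eta)n\rfloor)\le\eta n$ and $L_1(\lfloor(t+\eta)n\rfloor)\ge(a-\eta)n$. As $\eta\downarrow0$, the lower and upper limits in $n$ of $-\frac1n\log P(\Xi_\eta)$ tend to the same number in $(0,\infty)$.*

*Proof.* Take $T>t$. The set of paths defining $\Xi_\eta$ is a neighborhood of $\{\alpha_1(t-)=0,\ \alpha_1(t)\ge a\}$, and the closures of these neighborhoods decrease to that set. So both limits equal the minimum of $I$ on it. The minimum is finite: apply Lemma 2.1 to $tn$ vertices, and then merge the resulting $O(n^{1/3})$ components.

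For positivity we adapt the argument of [11]. Suppose that a minimizer has $I(x)=0$. Then $\dot\rho_l\ge-4l\rho_l$ by (2.3). Fix an integer $b$. On $[t-a/(4k),t)$ we have $u_k\ge a/2$ and
$$u_k-u_{bk}\le e^{ab}\sum_{l>k}\rho_l(t)\longrightarrow0\qquad(k\to\infty).$$
For large $k$, inequality (3.1) with $bk$ in place of $k$ gives $(a/4)^5\le2/b$. This is false for large $b$. ∎

## 6. Upper bound

Fix $x$ with $c=I^-(x)<\infty$, an optimal sequence $(A_n)$, and a small $\gamma>0$. We write $o_\gamma(1)$ for a quantity bounded by a function of $\gamma,c,T$ that vanishes as $\gamma\to0$.

**Theorem 6.1.** *For all large $n$ in the sequence, the construction below gives an event $A\subset A_n$, a partition of time into windows $w$, and numbers $Z_w$, such that*
$$e^{-n(c+o_\gamma(1))}\le P(A)\le\prod_wZ_w .$$

The parameters are chosen in the order $\gamma,\delta,K,(D,\Lambda),K',n$.

### 6.1. Choice of parameters and windows

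Put $\beta=(c+1)/\gamma$. By dominated convergence, choose $\delta\le\gamma$ with
$$\int_0^T\sum_{j:\,\alpha_j(t)\le\delta}\alpha_j(t)\,dt<e^{-\beta}/20. \tag{6.1}$$
A *giant* is a component of size at least $\delta n$. A *birth* is a step that forms a giant from two non-giants. There are at most $1/\delta$ births. Label the giants in order of birth, keeping the smaller label at a merger. Let $y(m)=(y_i(m))$ list the sizes of the giants present at time $m$.

For $s<\delta n$, let $F^n_s$ be $s/n$ times the number of steps that join a component of size $s$ to a giant. Since $\sum_sF^n_s\le1$, we may assume that $F^n_s\to F_s$ uniformly on $A_n$ for each $s$, with $\sum_s F_s\le1$. Choose $K\ge1/\gamma$, with $K\ge B_0$ for a bounded-size rule, such that
$$\int_0^T\sum_{k>K}\rho_k(t)\,dt<e^{-\beta}/20,\qquad\sum_{s>K}F_s<\delta,\qquad\frac{\log(K/\delta)}K\le\gamma. \tag{6.2}$$

Components of size at most $K$ are *small*. The remaining non-giants form the *pool*. A *feed* joins a pool component to a giant, and its size is the size of that component. A step is *heavy* if it is a birth or joins two distinct components larger than $K$. There are at most $n/K+1/\delta$ heavy steps.

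Let $\mathcal F$ be the finite family of functions
$$f(\xi)=b\xi_j-a\xi_i\quad(i\ne j;\ 1\le a,b\le K),\qquad f(\xi)=\sqrt{\xi_j\xi_l}-\xi_i\quad(i,j,l\text{ distinct}).$$
At any time we use only those $f$ whose giants are present. Their signs decide all comparisons of $ay_i$ with $by_j$, and of $y_i^2$ with $y_jy_l$. Let $h_i(m)$ be the number of times $m'\le Tn$ with $y_i(m')=y_i(m)$.

For each $D$, let $\Lambda(D)>D$ be an integer that is sufficiently large in terms of $\gamma,\delta,K,T,D$. The requirements on it appear below and in Section 8. Set $D_1=1$ and $D_{l+1}=\Lambda(D_l)^4$.

At each time there are at most $C_0=|\mathcal F|+1/\delta$ numbers $|f(y(m))|$ and $h_i(m)$. The intervals $(D_l,D_{l+1}]$ are disjoint. Hence, for some $l\le\lceil C_0(T+1)/\gamma\rceil$, at most $\gamma n$ times have one of these numbers in $(D_l,D_{l+1}]$. Call those times *ambiguous*. We may assume that $l$ is the same on all the $A_n$, and we write $D=D_l$ and $\Lambda=\Lambda(D)$.

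A step is *special* if it is a birth, a merger of giants, or a feed of size greater than $\Lambda^2$. There are at most $n/\Lambda^2+2/\delta$ special steps. By (6.2), the other feeds have total size at most $\delta n$.

Choose a residue class modulo $\Lambda$ containing at most $\gamma n/\Lambda$ ambiguous times. Cut $[0,\lfloor Tn\rfloor]$ at the times in this class, and just before and after each special step. This gives at most $(T+3)n/\Lambda$ *windows*. A window other than a single special step is *ordinary*. An ordinary window has at most $\Lambda$ steps and a fixed set of giants, which grow by at most $\Lambda^3$ in total.

An ordinary window is *good* if its endpoints are not ambiguous, and each giant either has constant size in the window or satisfies $h_i\le\Lambda^4$ throughout it. Windows with an ambiguous endpoint contain at most $2\gamma n+O(n/\Lambda)$ steps. A window failing the second condition contains an endpoint of a constancy interval longer than $\Lambda^4$, and there are $O(n/(\delta\Lambda^4))$ such intervals. For large $\Lambda$, therefore, at most $3\gamma n$ steps lie outside good windows.

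Finally, fix
$$K'>\max\{K^2,\ K/\delta^2,\ 16\Lambda/\gamma^2,\ 4Te^\beta\}.$$
A pool component is *mesoscopic* if its size lies in $(K',n/K')$, and *exceptional* otherwise. Let $B_m$ be the event that step $m$ offers a vertex of an exceptional component, or selects an edge inside a non-giant. Call step $m$ *flagged* if $B_m$ occurs, if the step is heavy, if it lies outside the good windows, or if time $m-1$ is ambiguous.

**Lemma 6.2.** *We may assume that at most $7\gamma n$ steps are flagged on $A_n$.*

*Proof.* The conditional probability $b_m$ of $B_m$ is at most $2/K'$ plus four times the fraction of vertices in exceptional components. At most $K'$ components have size at least $n/K'$. Hence (6.1), (6.2) and $X^n\to x$ give $\sum b_m\le e^{-\beta}n$ on $A_n$ for large $n$. By (2.1), outside an event of probability at most $e^{-(c+1)n}$,
$$\beta\sum_m1_{B_m}\le e^\beta\sum_m b_m+(c+1)n .$$
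Thus $\sum1_{B_m}\le2\gamma n$. The other three conditions flag at most $5\gamma n$ steps. ∎

### 6.2. Words and their weights

The *kind* of a component is its size if it is small, the symbol $*$ if it is in the pool, and its label if it is a giant. Labels are regarded as distinct from sizes. We assign *letters* to steps as follows.

* A step other than a birth that joins a small component of size $a$ to a different component of kind $\sigma$ has the letter $\{a,\sigma\}$.
* An unflagged step whose edge lies inside a giant has the letter $\circ$.
* All other steps are *blank*. Every blank step is flagged.

The *word* of a window is its sequence of letters.

For a finite measure $\pi$ on $(0,\infty)$ and $a,b\le K$, put
$$Q_\pi(a,b)=\iint\big(1_{\{as<bs'\}}+\tfrac12 1_{\{as=bs'\}}\big)\,\pi(ds)\,\pi(ds').$$
Let $\pi(m)$ give to each $s$ the fraction of vertices in mesoscopic components of size $s$ at time $m$, and write $Q_m=Q_{\pi(m)}$. One step changes $Q_m(a,b)$ by at most $4/K'$, so one window changes it by at most $\gamma^2/4$.

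The *skeleton* of an outcome records:

* the windows, and which of them are good;
* the positions of the flagged, blank and heavy steps;
* the kinds joined at each heavy step, the size of each feed, and the two sizes joined at each birth;
* for each window, the number of occurrences of each letter, and the values $Q_m(a,b)$ at its left endpoint, rounded down to multiples of $\gamma^2/4$.

The skeleton determines $y$, the counts $V_a$ for $a\le K$, and the number of pool vertices at all window endpoints. Together with an initial part of a word, it determines the current value of $y$.

Let $A$ be the part of $A_n$ that has the most likely skeleton. Let $\mathcal W_w$ be the set of words that outcomes in $A$ have in window $w$. Consider an initial part $e_1\cdots e_j$ of such a word, with $e_j$ at step $m$. Let $\mathcal E$ be the event that the edge selected at step $m$ is as described by $e_j$ and, if $m$ is an unflagged position, that no offered vertex lies in an exceptional component.

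The *weight* $q(e_1\cdots e_j)$ is the largest conditional probability of $\mathcal E$ given the first $m-1$ steps, over all outcomes in $A$ whose word in $w$ begins in this way. Put
$$Z_w=\sum_{e_1e_2\cdots\in\mathcal W_w}\ \prod_jq(e_1\cdots e_j).$$
For a special window, $Z_w=1$.

*Proof of Theorem 6.1.* We count skeletons. By Lemma 6.2, the positions can be chosen in $e^{o_\gamma(1)n}$ ways. The feed sizes are at most $n/K$ positive integers with sum at most $n$. The records of the heavy steps therefore have $\exp(O(nK^{-1}\log(K/\delta)))$ possibilities. The data attached to the windows have $\exp(Cn\Lambda^{-1}\log\Lambda)$ possibilities, with $C$ depending only on $\gamma,\delta,K,T$. For large $\Lambda$ there are thus $e^{o_\gamma(1)n}$ skeletons, which proves the first inequality.

Now fix a word for each window. By successive conditioning, the outcomes in $A$ with these words have probability at most the product of all the weights. Summing over the words proves the second inequality. ∎

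## 7. Lower bound

**Theorem 7.1.** *Let $O$ be an open neighborhood of $x$. For all small $\gamma$,*
$$\limsup_{N\to\infty}-\tfrac1N\log P(X^N\in O)\le c+o_\gamma(1).$$

Fix one large $n$ and the objects of Theorem 6.1. Below, $N\to\infty$ with $n$ fixed. Number the windows $w=0,1,\dots$, and put
$$J=\lfloor(1-\sqrt\gamma)N/n\rfloor,\qquad\tau=\delta\Lambda/n,\qquad\lambda_w=1+3w\tau .$$
Then $\lambda_w\le1+3(T+3)\delta\le2$.

### 7.1. Construction of the trajectories

The sizes of the giants in the larger process are supplied by the following result, proved in Section 8.

**Theorem 7.2.** *Let $w$ be an ordinary window in which the giants grow from $y$ to $y^+=y+\Delta$. For large $N$ there are integer vectors $Y_0,\dots,Y_J$, not depending on the choice of words, such that*
$$J\lambda_wy\le Y_0,\qquad Y_k+\Delta\le Y_{k+1},\qquad Y_J\le J\lambda_{w+1}y^+. \tag{7.1}$$
*If $w$ is good, then for each $k<J$ and each word in $\mathcal W_w$, all but at most $\delta(\Lambda+|\Delta|)$ unflagged steps satisfy*
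$$\operatorname{sgn}f(Y_k+d)\ge\operatorname{sgn}f(y+d)\quad\text{for all }f\in\mathcal F, \tag{7.2}$$
*where $y+d$ is the vector of giants just before the step.*

Choose $J$ words from $\mathcal W_w$ for each ordinary window $w$. To this choice we associate the event that the process on $N$ vertices goes through the stages below. In that process, the pool and the labelled giants are the components so designated by the construction.

**Initial stage.** Use Lemma 2.1 to form a pool of $3\gamma N-o(N)$ vertices in components of size between $N^{2/3}$ and $2N^{2/3}$. Then form $\lceil N/K^4\rceil$ spare components of each size $2,\dots,2K$, by rounds of mergers of sizes $a-1$ and $1$. By (2.2), this stage has probability at least $e^{-o_\gamma(1)N}$. It leaves at least $Jn+(\sqrt\gamma-5\gamma)N$ isolated vertices.

**Special windows.** For a merger of giants, merge the corresponding giants. For a feed of size $s$, or the birth of a giant of size $s$, take pool components of total size between $Js-o(N)$ and $Js$. Join them to the giant concerned, or merge them into a new giant.

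**Ordinary windows.** Run the $J$ words in turn, numbered $k=0,\dots,J-1$. Before word $k$, join isolated vertices to the giants until their sizes are $Y_k$. This is possible by (7.1), since by induction the giants are at most $J\lambda_wy$ when the window begins. Then go through the steps of the window as follows.

* At a letter, require the selected edge to be as the letter describes. Any pool component involved must be *usable*, as defined below.
* If this creates a component with size in $(K,2K]$, use the next step to join some component of that size to a usable pool component.
* At a feed of size $s$, join $s$ isolated vertices to the giant concerned.
* Skip the other blank steps.

**Rearranging the pool.** For each ordinary window, take the measure $\pi(m)$ at its left endpoint for one outcome in $A$. Multiply each size by an independent uniform factor in $[1,1+1/(2Kn)]$. This preserves strict inequalities $as<bs'$ and resolves ties evenly, so it does not change $Q$. Add mass $\gamma$ uniformly on $[1,2]$ and mass $\gamma$ uniformly on $[3K,4K]$. This increases every $Q(a,b)$ by at least $\gamma^2$. The resulting nonatomic measure $\pi_w$ on $[1,n]$ satisfies
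$$Q_{\pi_w}(a,b)\ge Q_m(a,b)+\gamma^2/2 \tag{7.3}$$
for all outcomes in $A$ and all times $m$ in the window.

Split the $J$ words into $\lceil1/\eta\rceil$ consecutive groups of nearly equal length, where $\eta>0$ is small depending on $n$. The total number of groups does not depend on $N$. Assign to successive groups scales $H$ that are powers of $N$, with strictly increasing exponents in $(2/3,1)$. During a group, a pool component is *usable* if its size is at most $4nH$.

Before each group, all pool components have size $o(H)$. Merge them greedily into components with sizes in $[H,2nH]$ that approximate $\pi_w$. Precisely, give each pool vertex mass $1/(Jn)$, placed at the size of its component divided by $H$. We require this measure to dominate one that converges weakly to $\pi_w$ as $N\to\infty$. The proof of Lemma 7.3 shows that the pool is large enough. These mergers, and those in special windows, are chosen as a deterministic function of the past.

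**Final stage.** Merge pool components into one component of size between $\gamma N$ and $\gamma N+o(N)$. Require all remaining edges, up to step $\lfloor TN\rfloor$, to lie inside it.

The construction joins only $O(\delta)N$ auxiliary isolated vertices to giants. Indeed, by (7.1) their number is at most $3(T+3)\delta Jn+o(N)$ plus $J$ times the total size of the non-special feeds, and that total is at most $\delta n$. At most $N/K$ components with sizes in $(K,2K]$ are joined to the pool. The final stage therefore begins by step $(1-\sqrt\gamma)TN+O(\gamma)N<\lfloor TN\rfloor$.

### 7.2. Comparison of transition probabilities

**Lemma 7.3.** *While an ordinary window is being run, the following hold for every outcome in $A$ and every time $m$ in the window.*

1. *For $a\le K$, at least $JV_a(m)+N/(2K^4)$ vertices lie in components of size $a$. At least $\gamma N$ vertices are isolated, and at least $N/K^4$ lie in components of each size in $(K,2K]$.*
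2. *The number of usable pool vertices exceeds $J$ times the number of pool vertices at time $m$ by at least $2\gamma N$.*
3. *If $\pi^N$ counts usable pool vertices by component size, each with mass $1/(Jn)$, then $Q_{\pi^N}\ge Q_m$.*

*Proof.* All words in $\mathcal W_w$ have the same letter counts. So at window endpoints the small components have changed by $J$ times their change in the smaller process. The only exceptions are the auxiliary isolated vertices and an error of at most $JK/\delta$ from births. The same holds for the pool up to $o(N)$, except that non-special feeds do not deplete it. Inside a window there is a further error $O(J\Lambda^3)$.

These errors are arbitrarily small fractions of $N$ when $n$ is large. This proves (1). It also proves (2) for the whole pool, with $5\gamma N/2$ in place of $2\gamma N$, which is enough to carry out the rearrangements.

During a group, at most $\eta N$ vertices join the pool. The components that grow by a factor greater than $1+\sqrt\eta$ therefore held at most $\sqrt\eta N$ vertices when the group began. All the others remain usable, which gives (2). By weak convergence it also gives
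$$Q_{\pi^N}(a,b)\ge\pi_w\otimes\pi_w\{(1+\sqrt\eta)as<bs'\}-O(\sqrt\eta)-o(1).$$
Since $\pi_w$ is nonatomic, (3) follows from (7.3) for small $\eta$. ∎

**Lemma 7.4.** *The conditional probability of each required letter is at least its weight times*

* *$\gamma^2/4$ at a flagged step;*
* *$(\delta/2)^4$ at an unflagged step where (7.2) fails;*
* *$(1-2\sqrt\gamma)^4$ at any other step.*

*Proof.* By Lemma 7.3 and $Y_k\ge Jy$, each kind holds a fraction of the vertices that is at least $1-2\sqrt\gamma$ times its fraction in the smaller process. The spare components absorb the requirement that a letter $\{a,a\}$ join distinct components. For a bounded-size rule the decision depends only on the kinds, so the factor $(1-2\sqrt\gamma)^4$ is valid at every step.

Consider the product rule. The weight of a letter $\{a,\sigma\}$ is at most twice the corresponding probability for one random edge. In the larger process such an edge has product at most $KN$. It beats every edge with both ends in the pool, whose product is at least $N^{4/3}$. This gives the factor $\gamma^2/4$. The letter $\circ$ occurs only at unflagged steps and always has probability at least $(\delta/2)^4$. The first two claims follow.

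For the third, decompose the event $\mathcal E$ according to which edge is selected and the kinds of the four vertices. On $\mathcal E$ every offered pool vertex is in a mesoscopic component. The table lists the rejected edges against which each type of edge could be selected. Here $a,b,a',b'$ are small sizes and $i,j,l$ are giants. The second column uses the choice of $K'$.

| Selected edge | Never wins in the $n$-process against | Always wins in the $N$-process against | Remaining case |
|---|---|---|---|
| $(a,b)$ | | edges with a non-small end | $(a',b')$ |
| $(a,*)$ | $(a',b')$ | $(b,i)$, $(*,*)$, $(*,i)$, $(i,j)$ | $(b,*)$ |
| $(a,i)$ | $(a',b')$, $(b,*)$ | $(*,*)$, $(*,j)$, $(j,l)$ | $(b,j)$ |
| $(i,i)$ | edges with a non-giant end | | $(j,l)$ |

In the remaining case of the first row, the decision is the same in both processes. In the second row, the two pool vertices together contribute the factor $Q(a,b)$, and Lemma 7.3(3) applies. In the last two rows, the edge wins with a probability that is either the same constant in both processes or $(1+\operatorname{sgn}f)/2$ for some $f\in\mathcal F$, and (7.2) applies. So every term is at least $(1-2\sqrt\gamma)^4$ times its counterpart. ∎

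### 7.3. Proof of the lower bound

*Proof of Theorem 7.1.* We first bound the cost of the auxiliary steps, each of which can be forced.

* An isolated vertex joins a given giant with probability at least $(\gamma\delta/2)^2$. This is needed $O(\delta)N$ times.
* A component of a given size in $(K,2K]$ joins the usable pool with probability at least $(\gamma/K^4)^2$. This is needed at most $N/K$ times.
* There are $O(N^{1/3})$ prescribed mergers of pool components and giants, each of probability at least $N^{-4}$.
* The final stage has $O(\sqrt\gamma)N$ further steps, each of probability at least $\gamma^4$.

Since $\delta\le\gamma$ and $K\ge1/\gamma$, these steps and the initial stage together cost a factor $e^{-o_\gamma(1)N}$.

At most $7\gamma Jn$ letters are at flagged steps. By Theorem 7.2, condition (7.2) fails at no more than $J\sum_w\delta(\Lambda+|\Delta|)\le(T+4)\delta N$ unflagged steps. The product of all the factors in Lemma 7.4 is therefore also at least $e^{-o_\gamma(1)N}$.

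Different choices of words give disjoint events. Indeed, the skeleton fixes the positions of the letters, so two choices impose the same requirements until their first different letter. Summing over the choices and using Theorem 6.1, we find that the union of these events has probability at least
$$e^{-o_\gamma(1)N}\prod_wZ_w^J\ge e^{-o_\gamma(1)N}P(A)^J\ge e^{-N(c+o_\gamma(1))}.$$

It remains to check that $X^N\in O$ on this union. Fix an outcome in $A$. A window with left endpoint $m$ is run at steps $N(m/n+O(\sqrt\gamma))$. Disregard the $o(N)$ steps of the special windows. At all other steps, $u^N_k$ is within $O(\sqrt\gamma)$ of $u^n_k(m/n)$ for $k\le K$, and the rescaled giants differ by $O(\sqrt\gamma)$ in total.

The other components have rescaled size at most $\delta$ in the smaller process and at most $\gamma+o(1)$ in the larger. So $s^N_j$ is within $O(j\sqrt\gamma)$ of $s^n_j(m/n)$. The same estimates hold in the initial and final stages, with $m=0$ and $m=\lfloor Tn\rfloor$. By monotonicity, each fixed coordinate of $X^N$ is within $o_\gamma(1)$ of that of $X^n$ in $\mathbb M$. Since $X^n\to x$ on $A_n$, we have $X^N\in O$ for small $\gamma$ and large $n$. ∎

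## 8. Proof of Theorem 7.2

If the window is not good, take $Y_k=\lceil J\lambda_wy\rceil+k\Delta$. Assume from now on that it is good. In this section, constants $C$ and $O(\cdot)$ depend only on $\delta$ and $K$. Each $f\in\mathcal F$ is concave and homogeneous of degree one, so
$$f(\xi+\xi')\ge f(\xi)+f(\xi')\qquad(\xi,\xi'\ge0). \tag{8.1}$$

**Step 1: the structure of the ties.** Let $\Sigma=\{f:|f(y)|\le D\}$. The endpoints of the window are not ambiguous and $|\Delta|\le\Lambda^3$. Hence $|f(y)|>\Lambda^4$ for $f\notin\Sigma$, and $|f(y^+)|\le D$ for $f\in\Sigma$.

Associate with $f$ the function $g_f(\xi)=\log(b\xi_j/(a\xi_i))$ or $g_f(\xi)=\log(\sqrt{\xi_j\xi_l}/\xi_i)$. It has the same sign as $f$. It is affine in $\log\xi$, with rational linear part, and its constant term is the logarithm of a rational. For $f\in\Sigma$ it is $O(D/n)$ at both $y$ and $y^+$.

Let $\mathcal V$ be the common kernel of the linear parts of the $g_f$, $f\in\Sigma$. Put giants $i$ and $j$ in the same *class* if $z_i=z_j$ for all $z\in\mathcal V$. Choose $z\in\mathcal V$ with $|z_i-z_j|\ge2$ whenever $i$ and $j$ are in different classes.

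A linear $f\in\Sigma$ involves only one class. A nonlinear $f\in\Sigma$ has $2z_i=z_j+z_l$. So it either involves only one class, or satisfies
$$\tfrac12(z_j^2+z_l^2)-z_i^2=\tfrac14(z_j-z_l)^2\ge1. \tag{8.2}$$

Choose a representative $i_0$ of each class. For $i$ in that class, $\log(\xi_i/\xi_{i_0})$ is a rational combination of the $g_f$, $f\in\Sigma$, plus a constant $\log r_i$. Some positive integer power of $r_i$ is rational, and
$$y_i=r_iy_{i_0}+O(D),\qquad y^+_i=r_iy^+_{i_0}+O(D). \tag{8.3}$$
We make these choices once for each of the finitely many possible sets of giants and families $\Sigma$. If $f\in\Sigma$ involves one class, then $g_f(r)=O(D/n)$. As $g_f(r)$ has only finitely many possible values, $f(r)=0$ for large $n$.

**Step 2: the vectors.** A class is *frozen* if $\Delta$ vanishes on it, and *moving* otherwise. For $0\le t\le1$, let $\zeta_i(t)=y_i$ on frozen classes and $\zeta_i(t)=r_i(y_{i_0}+t\Delta_{i_0})$ on moving classes. Then $\zeta(t)=y+t\Delta+O(D)$. By concavity of $f$, there is a constant $C_1$ with $g_f(\zeta(t))\ge-C_1D/n$ for all $f\in\Sigma$. Put $\theta=(C_1+1)D/n$ and
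$$\Theta_i(t)=J(\lambda_w+\tau+t\tau)\,e^{\theta z_i^2}\,\zeta_i(t).$$

On a frozen class, $\Theta(k/J)$ is a multiple of $y$. Round the multiplier down to an integer to define $Y_k$ there.

On a moving class, $\Theta(k/J)=\mu r$ for a real number $\mu$. Let $\kappa\in(0,1)$ be a constant to be chosen below. A linear flow on a torus returns to each neighborhood of its starting point with bounded gaps. Hence there is $\Gamma=\Gamma(\kappa,\delta,K)$ such that, for some $\mu'\in[\mu,\mu+\Gamma]$, the point $\mu'r$ is within $\kappa$ of an integer vector $W$. Set $Y_k=y+W$ on the class.

In both cases $Y_k-\Theta(k/J)$ stays bounded as $N\to\infty$. Since $\tau y_i\ge\delta^2\Lambda$ and $e^{\theta z_i^2}\zeta_i(t)=y_i+t\Delta_i+O(D)$, the first and last inequalities of (7.1) hold for large $\Lambda$. The middle inequality is clear on frozen classes. On moving classes,
$$Y_{k+1,i}-Y_{k,i}\ge\tau\zeta_i(0)+\zeta_i(1)-\zeta_i(0)-C\Gamma-2\ge\Delta_i+\tfrac12\delta^2\Lambda-C(D+\Gamma).$$
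This proves (7.1), provided that $\Lambda$ is large in terms of $D$ and $\Gamma$.

**Step 3: comparisons that are always preserved.** There are four cases.

* If $f\notin\Sigma$, both $y+d$ and a positive multiple of $Y_k+d$ lie within $O(\Lambda^3)$ of $y$. Since $|f(y)|>\Lambda^4$, the signs agree.
* If $f\in\Sigma$ involves several classes, (8.2) gives $g_f(\Theta(t))\ge D/n$. So $f(Y_k+d)>0$ for large $N$.
* If $f\in\Sigma$ involves one frozen class, then $d=0$ there, and the signs agree by homogeneity.
* Suppose that $f\in\Sigma$ involves one moving class, and that the coordinates of $r$ appearing in $f$ have rational ratios. This is always so for linear $f$. For small $\kappa$, the corresponding coordinates of $W$ have exactly the same ratios, because an integer of absolute value at most $C\kappa$ is zero. So $f(W)=0$, and (8.1) gives $f(Y_k+d)\ge f(y+d)$.

**Step 4: irrational ties.** It remains to consider $f(\xi)=\sqrt{\xi_j\xi_l}-\xi_i$ in one moving class, with $s=r_i/r_l=\sqrt{r_j/r_l}$ irrational. Here $f(W)\ge-C_2\kappa$ for a constant $C_2$. By (8.1), the inequality in (7.2) can fail only if
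$$0\le f(y+d)\le C_2\kappa. \tag{8.4}$$

The derivative of $f$ at $r$ is
$$\ell(a)=\frac{a_j}{2s}+\frac{a_ls}2-a_i .$$
We claim that $\ell(a)\ne0$ for every nonzero triple $a$ of nonnegative integers. Otherwise $a_ls^2-2a_is+a_j=0$, and irrationality forces $a_l>0$. Then $s$ is a quadratic irrational whose conjugate $s'=a_j/(a_ls)$ is nonnegative. Some power of $s$ is rational, and so equals the same power of $s'$. Hence $s'=s$, a contradiction.

Given an integer $M$, choose $\kappa$ so small that $|\ell(a)|>2C_2\kappa$ for all such triples with $|a|\le M$. For large $n$, the derivative of $f$ within distance $\Lambda^3$ of $y$ is as close to $\ell$ as we wish. The giants are nondecreasing. Two distinct values of their $(i,j,l)$ coordinates that satisfy (8.4) are therefore more than $M$ apart, and a word meets at most $1+|\Delta|/M$ such values.

Since the window is good, a giant that is not constant in it has the same size before at most $D$ unflagged steps. If $\Delta_i>0$, it follows that (8.4) holds at no more than $D(1+|\Delta|/M)$ unflagged steps. If $\Delta_i=0$, then by (8.3) some other giant of the class grows by an amount in $(0,CD]$. In that case the whole window has at most $CD^2$ unflagged steps.

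Summing over $f$, condition (7.2) fails at no more than $C(D^2+D|\Delta|/M)$ unflagged steps. Choose first $M\ge CD/\delta$, then $\kappa$ and $\Gamma$, and finally $\Lambda(D)$. The count is then at most $\delta(\Lambda+|\Delta|)$. None of these choices depends on $n$. ∎

## Appendix: Proof of Theorem 3.2

**Lower bounds on $I$.** Let $c=I(x)<\infty$, and let $(A_n)$ be an optimal sequence. Note that $\alpha_1\le u_k$ for every $k$.

At each step, the probability that both offered edges join distinct components larger than $k$ is at least $(u_k^n)^2(u_k^n-s_1^n)_+^2$. This happens at most $n/k$ times. Applying (2.1) with $\beta=-1$ gives (3.1). If $c=0$, letting $k\to\infty$ gives $\alpha_1=\rho_\infty$ almost everywhere. Both functions are right-continuous, so they agree on $[0,T)$.

Now assume that the rule is bounded-size, or that $\alpha_1=\rho_\infty$ almost everywhere. We show that $c\ge\mathcal A(\rho)$. Record sizes greater than $K_n$ as $\infty$. Let $K_n\to\infty$ so slowly that, uniformly on $A_n$, the law of the recorded size of a uniform vertex converges to $\rho(t)$ in time-integrated total variation.

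Let $e_m\in\bar{\mathbb N}^2$ be the recorded sizes at the ends of the selected edge, and let $p^n_m$ be its conditional law. Then $p^n_{\lceil nt\rceil}\to p_{\rho(t)}$ in the same sense. For the product rule, this uses that the time-integrated fraction of vertices recorded as $\infty$ but outside the largest component tends to zero.

By Section 2.2 we may assume that, for every $e$ and $t$,
$$\tfrac1n\#\{m\le nt:e_m=e\}\longrightarrow\int_0^t\nu_s(e)\,ds$$
uniformly on $A_n$, with $\sum_e\nu_s(e)\le1$. Let $\varphi(t,e)$ be a step function of $t$ that vanishes for $e$ outside a finite set $F$. The variable
$$\exp\sum_m\big[\varphi(m/n,e_m)-\log\langle p^n_m,e^{\varphi(m/n,\cdot)}\rangle\big]$$
has mean one. Restricting it to $A_n$ gives
$$c\ge\int_0^T\big[\langle\nu_t,\varphi(t,\cdot)\rangle-\log\langle p_{\rho(t)},e^{\varphi(t,\cdot)}\rangle\big]\,dt .$$

By dominated convergence this extends to bounded measurable $\varphi$ supported on $F$. By the Donsker–Varadhan formula, the supremum over such $\varphi$ is the integrated relative entropy on the partition into the points of $F$ and one remaining cell, which receives mass $1-\nu_t(F)$. Letting $F$ increase shows that $\nu_t$ is a probability measure for almost every $t$, and that $\int_0^TR(\nu_t\|p_{\rho(t)})\,dt\le c$.

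By (2.1) with $\beta=\frac12\log n$, we may assume that only $o(n)$ selected edges lie inside components of size at most $\sqrt n$. At all other steps, $V_k$ changes by $d_k(e_m)$. Since $d_k$ is bounded and $\nu$ has full mass, $\nu$ is admissible in the definition of $\mathcal A(\rho)$. Hence $c\ge\mathcal A(\rho)$. This proves part (3), the inequality in part (2), and half of part (1).

**The upper bound in part (1).** Let $\mathcal A(\rho)<\infty$, and take an admissible $\nu$ of cost at most $\mathcal A(\rho)+\gamma$. Choose $K\ge1/\gamma$, with $K\ge B_0$ if applicable, so that the pairs with an entry in $(K,\infty)$ have time-integrated $\nu$-mass at most $\gamma$. Let $e\mapsto\bar e$ replace entries greater than $K$ by $\infty$, and let $\bar\nu_t$ be the image of $\nu_t$. This map preserves $d_k$ for $k\le K$.

Carry out the initial stage of Section 7.1 and merge the pool into one giant. Put $N'=\lfloor(1-\sqrt\gamma)N\rfloor$. For $m\le TN'$, draw independent pairs $e_m$, whose laws $\bar\nu^m$ are the averages of $\bar\nu_t$ over $[(m-1)/N',m/N']$.

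Require the process to select edges with these sizes in turn, where $\infty$ denotes the giant and small ends lie in distinct components. Whenever a component with size in $(K,2K]$ is created, join one of that size to the giant. At the end, place all remaining edges inside the giant. As in Section 7.3, the auxiliary steps cost a factor $e^{-o_\gamma(1)N}$, and different sequences give disjoint events.

With probability tending to one, the drawn sequence has the following property. Uniformly in $t$, after $N't$ pairs, the number of vertices of each size $k\le K$ is $N'\rho_k(t)+o(N)$ plus the spare vertices. The giant then has $N'u_k(t)+3\gamma N+o(N)$ vertices. Since $u_K\downarrow\rho_\infty$, such sequences put $X^N$ in any given neighborhood of $x$ when $\gamma$ is small.

Along these sequences, the probability of selecting a required pair $e$ at time $t$ is at least each of
$$(1-2\sqrt\gamma)^4\,p_{\rho(t)}(e)\qquad\text{and}\qquad(1-2\sqrt\gamma)^4\,\frac{\gamma^2}2\sum_{\bar e'=e}p_{\rho(t)}(e').$$
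For a bounded-size rule both bounds are immediate. For the product rule, the first holds because moving the ends of a rejected edge into the giant increases its product. The second follows by taking the other offered edge inside the giant.

A convex combination gives the lower bound
$$\tilde p_t(e)=(1-2\sqrt\gamma)^4\sum_{\bar e'=e}\psi(e')\,p_{\rho(t)}(e'),$$
where $\psi=\gamma^3/2$ on pairs with an entry in $(K,\infty)$, and $\psi=1-\gamma$ otherwise. Because of the spare components, the probability is also at least a positive constant independent of $N$. Let $\hat p_m(e)$ be the larger of this constant and the average of $\tilde p_t(e)$ over the $m$th time interval.

The independent variables $\log(\bar\nu^m(e_m)/\hat p_m(e_m))$ have bounded variances. By the log-sum inequality, the sum of their means is at most
$$N'\int_0^T\big[R(\nu_t\|p_{\rho(t)})-\langle\nu_t,\log\psi\rangle-4\log(1-2\sqrt\gamma)\big]\,dt\le N\big(\mathcal A(\rho)+o_\gamma(1)\big).$$
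Chebyshev's inequality and a change of measure show that the sequences above have total probability at least $e^{-N(\mathcal A(\rho)+o_\gamma(1))}$. Letting $\gamma\to0$ gives $I(x)\le\mathcal A(\rho)$. This completes part (1), and the LDP in part (2) follows by contraction. ∎

## References

[1] D. Achlioptas, R. M. D'Souza and J. Spencer. Explosive percolation in random networks. *Science* 323 (2009), 1453–1455.

[2] L. Andreis, W. König, H. Langhammer and R. I. A. Patterson. A large-deviations principle for all the components in a sparse inhomogeneous random graph. *Probab. Theory Related Fields* 186 (2023), 521–620.

[3] L. Andreis, W. König and R. I. A. Patterson. A large-deviations principle for all the cluster sizes of a sparse Erdős–Rényi graph. *Random Structures Algorithms* 59 (2021), 522–553.

[4] T. Bohman and A. Frieze. Avoiding a giant component. *Random Structures Algorithms* 19 (2001), 75–85.

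[5] A. Dembo and O. Zeitouni. *Large Deviations Techniques and Applications*, 2nd ed. Springer, 1998.

[6] P. Dupuis and R. S. Ellis. The large deviation principle for a general class of queueing systems I. *Trans. Amer. Math. Soc.* 347 (1995), 2689–2751.

[7] P. Dupuis, K. Ramanan and W. Wu. Large deviation principle for finite-state mean field interacting particle systems. arXiv:1601.06219.

[8] H. Hult, A. Lindhe, P. Nyquist and G.-J. Wu. A weak convergence approach to large deviations for stochastic approximations. arXiv preprint, 2025.

[9] N. O'Connell. Some large deviation results for sparse random graphs. *Probab. Theory Related Fields* 110 (1998), 277–285.

[10] A. A. Puhalskii. Stochastic processes in random graphs. *Ann. Probab.* 33 (2005), 337–412.

[11] O. Riordan and L. Warnke. Achlioptas process phase transitions are continuous. *Ann. Appl. Probab.* 22 (2012), 1450–1464.

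[12] O. Riordan and L. Warnke. The evolution of subcritical Achlioptas processes. arXiv:1204.5068.

[13] O. Riordan and L. Warnke. Convergence of Achlioptas processes via differential equations with unique solutions. arXiv:1111.6179.

[14] O. Riordan and L. Warnke. The phase transition in bounded-size Achlioptas processes. arXiv:1704.08714.

[15] M. Shi and W. Sun. Large-deviation bounds for cluster coagulation models with gelation. arXiv:2609.19017.

[16] J. Spencer and N. Wormald. Birth control for giants. *Combinatorica* 27 (2007), 587–628.

[17] W. Sun. Pathwise large deviations for the pure jump $k$-nary interacting particle systems. arXiv:2104.13914.
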